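\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\N}{\mathbb N}
\newcommand{\eps}{\varepsilon}
\newcommand{\Yn}{Y_{\mathrm{norm}}}
\newcommand{\Dif}{\mathrm{Diff}_{\mathrm{fib}}(\C^3,0;\mathrm{Id})}
\newcommand{\rr}{\mathrm r}
\newcommand{\lt}{\mathrm l}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Doubly-resonant saddle-nodes]{Doubly-resonant saddle-nodes in $(\C^3,0)$: analytic classification without positivity or integrability assumptions}
\author{Claude}
\date{Autonomous unpublished manuscript}

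\begin{abstract}
Bittmann classified the doubly-resonant saddle-nodes of $(\C^3,0)$ whose residue has positive real part and whose foliation on $\{x=0\}$ is linearizable. We remove both assumptions from the completeness of his invariants. Every non-degenerate doubly-resonant saddle-node has two Stokes maps, which may be divergent series. We prove that, with the formal normal form, they determine the analytic class whenever the residue is not a negative real number. This range is optimal: there are counterexamples for every negative non-degenerate residue. If a formal invariant hypersurface diverges, no condition on the residue is needed. When the center variety converges and its holonomy satisfies Brjuno's condition, we also give unique convergent normal forms.
\end{abstract}

\maketitle

\section{Introduction}

We study germs at the origin of $\C^3$ of holomorphic vector fields
\begin{equation}\label{Y}
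Y=x^2\frac{\partial}{\partial x}+\big(-\lambda y_1+F_1(x,y)\big)\frac{\partial}{\partial y_1}+\big(\lambda y_2+F_2(x,y)\big)\frac{\partial}{\partial y_2},
\end{equation}
where $\lambda\in\C^*$ and $F_1,F_2$ have order at least two. They are called \textbf{doubly-resonant saddle-nodes}. The irregular singular points of the Painlev\'e equations give examples.

Martinet and Ramis \cite{MR82,MR83} classified planar saddle-nodes and resonant saddles by the transition maps between sectorial normalizations. Stolovitch \cite{St} extended this to higher dimension, when the restriction to $\{x=0\}$ is linear and the exponents have positive real parts. For \eqref{Y}, Bittmann \cite{Bi2,Bi3} weakened these assumptions to two: the residue has positive real part, and the foliation on $\{x=0\}$ is linearizable. The second one has infinite codimension. Later work treats Hamiltonian unfoldings \cite{Kl}, summable partial normal forms with linear restriction to $\{x=0\}$ \cite{DK}, and one-resonant diffeomorphisms under a positivity assumption \cite{CS}. As far as we know, Bittmann's is the most general analytic classification of \eqref{Y} so far.

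\subsection{Scope of the paper}

Each of the two assumptions is needed for the sectorial normalizations to converge in $y$ (see \S\ref{sec:div}). Without them, the Stokes maps still exist as formal series. Their coefficients are, up to presentation, the invariants that \'Ecalle derives from the bridge equation \cite{Ec}, and we claim no novelty for their construction. Our question is whether these possibly divergent series determine the analytic class. We find exactly for which non-degenerate residues they always do.

We do not describe, in general, which series occur as Stokes maps. So we extend the injectivity half of Bittmann's theorem, and not its surjectivity half. Theorem \ref{thm:univ} describes the moduli space in a subcase.

\subsection{Definitions and previous results}

A diffeomorphism is \emph{fibered} if it preserves the function $x$. The group of fibered holomorphic germs tangent to the identity is written $\Dif$. Let $a_i$ be the coefficient of $xy_i$ in $F_i$. The \textbf{residue} of $Y$ is $a=a_1+a_2$. The field is \textbf{non-degenerate} if $a\notin\Q_{\le0}$, and \textbf{div-integrable} if the foliation it induces on $\{x=0\}$ is linearizable.

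\begin{thm}[\cite{Bi1}]\label{thm:formal}
If $Y$ is non-degenerate, there is a unique formal fibered diffeomorphism $\hat\Psi$, tangent to the identity, such that $Y=\hat\Psi_*\Yn$ with
\[
\Yn=x^2\frac{\partial}{\partial x}+\big(-\lambda+a_1x+c_1(v)\big)z_1\frac{\partial}{\partial z_1}+\big(\lambda+a_2x+c_2(v)\big)z_2\frac{\partial}{\partial z_2},
\]
where $v=z_1z_2$ and $c_1,c_2\in v\C[[v]]$.
\end{thm}

We call $\Yn$ the \textbf{formal normal form} of $Y$. The \textbf{formal invariant hypersurfaces} are $\mathscr H_i=\hat\Psi(\{z_i=0\})$. Their intersection is the \textbf{center variety}.

\begin{thm}[\cite{Bi3}]\label{thm:Bi}
Let $Y$ be div-integrable with $\Re a>0$. Then $\Yn$ converges, and $\hat\Psi^{-1}$ is $1$-summable in $x$ in all directions except $\arg(\pm\lambda)$. The two transition maps between its sums give a bijection from the $\Dif$-orbits in the formal class of $Y$ onto the pairs of sectorial isotropies of $\Yn$ that are Gevrey-$1$ asymptotic to the identity.
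\end{thm}

A pair $\nu\in(\C^*)^2$ satisfies \textbf{Brjuno's condition} if the numbers
\[
\omega(m)=\min\{|\nu^k-\nu_i| : k\in\N^2,\ 2\le|k|\le m,\ i=1,2\}
\]
are positive and $\sum_n2^{-n}\log(1/\omega(2^{n+1}))<\infty$. A holomorphic germ of $(\C^2,0)$ whose linear part is diagonalizable, with such eigenvalues, is holomorphically linearizable \cite{Br,Ru}.

\subsection{Main results}

In \S\ref{sec:stokes} we attach to every non-degenerate $Y$ two \textbf{Stokes maps}
\begin{equation}\label{shape}
\begin{aligned}
S_\rr(h)&=\Big(h_1+\sum_{k_1\le k_2}s_{1,k}h^k,\ h_2+\sum_{k_1\le k_2-2}s_{2,k}h^k\Big)\in\C[h_1][[h_2]]^2,\\
S_\lt(h)&=\Big(h_1+\sum_{k_2\le k_1-2}s'_{1,k}h^k,\ h_2+\sum_{k_2\le k_1}s'_{2,k}h^k\Big)\in\C[h_2][[h_1]]^2.
\end{aligned}
\end{equation}
In the setting of Theorem \ref{thm:Bi} they are, up to conventions, the expansions of Bittmann's Stokes diffeomorphisms in the space of leaves.

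\begin{thm}\label{thm:main}
Let $Y$ and $\tilde Y$ be non-degenerate doubly-resonant saddle-nodes with the same formal normal form. Assume at least one of the following:
\begin{enumerate}
\item[(i)] the residue is not a negative real number;
\item[(ii)] one of the formal invariant hypersurfaces of $Y$ diverges;
\item[(iii)] $(e^{2\pi ia_1},e^{2\pi ia_2})$ satisfies Brjuno's condition.
\end{enumerate}
Then $Y$ and $\tilde Y$ are conjugate under $\Dif$ if and only if they have the same Stokes maps.
\end{thm}

Div-integrability is not assumed, and $\Yn$ may diverge. In particular, the formal normal form and the Stokes maps determine the Martinet--Ramis modulus of the resonant saddle $Y|_{\{x=0\}}$. Condition (i) cannot be weakened.

\begin{thm}\label{thm:sharp}
Let $a<0$ be irrational. For every $a_1$ in a dense $G_\delta$ subset of $\R$, there is a div-integrable $Y$ with exponents $(a_1,a-a_1)$ such that $c_1=c_2=0$ and both Stokes maps are the identity, but $\hat\Psi$ diverges.

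Hence, for $a\notin\Q_{\le0}$, the formal normal form and the Stokes maps classify all fields of residue $a$ if and only if $a\notin\R_{<0}$.
\end{thm}

Non-fibered conjugacies were treated in \cite{BiT} under the assumptions of Theorem \ref{thm:Bi}. We obtain the following.

\begin{cor}\label{cor:nonfib}
Let $Y,\tilde Y$ be non-degenerate with the same $\lambda$. Assume that $Y$ satisfies (i), (ii) or (iii), and that $2/a\notin\N$. Then $Y$ and $\tilde Y$ are conjugate by a holomorphic germ of $(\C^3,0)$ if and only if $L_*Y$ and $\tilde Y$ have the same formal normal form and Stokes maps for some invertible linear map $L(x,y)=(x,l_1y_1,l_2y_2)$.
\end{cor}

For the last result, put $\Lambda=\operatorname{diag}(-\lambda,\lambda)$ and let $A$ be a $2\times2$ matrix. Let $\mathscr C_A$ be the set of fields \eqref{Y} such that the center variety converges, and the linearized system along it is conjugate to $x^2\,dy/dx=(\Lambda+xA)y$ by a holomorphic matrix $T(x)$ with $T(0)=I$. By a theorem of Birkhoff \cite{Bk}, $Y$ lies in some $\mathscr C_A$ as soon as its center variety converges and the linearized system has diagonalizable monodromy.

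\begin{thm}\label{thm:univ}
Assume that the eigenvalues of $e^{2\pi iA}$ are distinct and satisfy Brjuno's condition. Then every $Y\in\mathscr C_A$ is conjugate under $\Dif$ to exactly one field
\[
Y_X=x^2\frac{\partial}{\partial x}+\big(X(y)+xAy\big)\cdot\frac{\partial}{\partial y},\qquad X(y)=\Lambda y+O(|y|^2)\in\C\{y\}^2 .
\]
Thus $\mathscr C_A/\Dif$ is the space of planar germs $X$ with linear part $\Lambda$.
\end{thm}

The proof adapts the gluing method that Loray used for planar saddle-nodes \cite{Lo}; see also \cite{ST}.

\subsection{Outline of the paper}

Section 2 constructs the sectorial normalizations and the Stokes maps. Section 3 deduces Theorem \ref{thm:main} and Corollary \ref{cor:nonfib} from Proposition \ref{prop:key}. Section 4 proves that proposition, and contains the new argument. We compare $Y$ with $\tilde Y$ directly, and follow the radii on which truncations of the formal conjugacy are small. If these radii tended to $0$, convexity would fix their asymptotic shape, and each of (i) and (ii) contradicts this shape. The use of holonomy to propagate convergence is in the spirit of Mattei and Moussu \cite{MM}. Section 5 proves Theorems \ref{thm:sharp} and \ref{thm:univ}, and discusses degenerate residues.

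\section{Background: sectorial normalizations and Stokes maps}

Replacing $x$ by $x/\lambda$ and $Y$ by $Y/\lambda$, we assume $\lambda=1$. Put
\[
t=-1/x,\qquad \lambda_1=-1,\quad\lambda_2=1,\qquad b_i(t)=\lambda_i-a_i/t,\qquad |y|=\max_i|y_i| .
\]
With $'=d/dt$, the fields $Y$ and $\Yn$ correspond to the systems
\begin{equation}\label{sys}
y'=f(t,y):=(-y_1,y_2)+F(-1/t,y)\qquad\text{and}\qquad z_i'=z_i(b_i+c_i).
\end{equation}
Fibered maps are composed and inverted in the fiber variable. In Sections 2 and 4 we use only that $c_i\in v\C[x][[v]]$ and that a formal conjugacy $\hat\Psi$, tangent to the identity, has been chosen.

\subsection{Sectorial solutions}

For $R$ large, let
\[
\Omega_\pm=\{t:|\Re t|\pm\Im t\ge R\},\qquad t_\pm=\pm iR .
\]
The set $\Omega_+$ is the union of the rays from $t_+$ with directions in $[-\pi/4,5\pi/4]$. It is stable under translations with directions in $[\pi/4,3\pi/4]$, and $|t|\ge R/\sqrt2$ on it. The set $\Omega_-$ is its complex conjugate. The intersection $\Omega_+\cap\Omega_-$ has a right component $\Omega_\rr$ and a left component $\Omega_\lt$. In this section and in \S\ref{sec:compare} we increase $R$ finitely many times.

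Let $\mathcal A_\pm$ be the algebra of functions holomorphic near $\Omega_\pm$ that have an asymptotic expansion in $\C[[1/t]]$ at infinity. A function is \emph{flat} if its expansion is zero. We use the following classical result.

\begin{thm}[\cite{RS,Bra}]\label{thm:class}
Let $E(x,\psi)$ be holomorphic near $0\in\C\times\C^n$, with values in $\C^n$. Assume that $E(0,0)=0$ and that $\partial_\psi E(0,0)$ has nonzero real eigenvalues. Then $x^2d\psi/dx=E(x,\psi)$ has a unique formal solution in $x\C[[x]]^n$. For $R$ large, it has a unique solution in $\mathcal A_\pm^n$ with this expansion.
\end{thm}

\begin{lem}\label{lem:scalar}
Let $n\in\Z$, $\beta\in\C$ and $p\in\mathcal A_\pm$. Each formal solution $\hat\psi\in\C[[1/t]]$ of
\[
\psi'+(n-\beta/t)\psi=p
\]
is the expansion of a unique solution $\psi\in\mathcal A_\pm$. If $n\ne0$ and $|\beta|\le R|n|/4$, then $\sup|\psi|\le3\sup|p|/|n|$.
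\end{lem}

\begin{proof}
Take the sign $+$. The homogeneous solution $e^{-nt}t^\beta$ is not flat, and it is unbounded if $n\neq0$. This gives uniqueness. After subtracting a partial sum of $\hat\psi$, we may assume $p=O(t^{-L})$ with $L$ large. Put
\[
\psi(t)=-\int_t^\infty e^{n(s-t)}(t/s)^\beta p(s)\,ds,
\]
along the ray of direction $3\pi/4$, $\pi/2$ or $\pi/4$ according as $n>0$, $n=0$ or $n<0$. If $n\ne0$, both $|t/s|$ and $|s/t|$ are at most $1+\sqrt2|s-t|/R$. If $n=0$, then $|s|$ is comparable to $|t|+|s-t|$. In both cases $\psi=O(t^{1-L})$. The solution of the original equation so obtained does not depend on the large integer $L$, so it has expansion $\hat\psi$.

Under the last hypothesis the kernel is bounded by $\exp(-|n||s-t|/(2\sqrt2))$. The same integral, applied to $p$ itself, then gives the unique bounded solution and the estimate.
\end{proof}

Let $g$ solve $g'=f(t,g)$ and put $B=\partial_yf(t,g)$. The lines $\eta_2=p_1\eta_1$ and $\eta_1=p_2\eta_2$ are invariant under $\eta'=B\eta$ when
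\[
p_1'=B_{21}+(B_{22}-B_{11})p_1-B_{12}p_1^2,\qquad p_2'=B_{12}+(B_{11}-B_{22})p_2-B_{21}p_2^2 .
\]
Theorem \ref{thm:class} applies to the system for $(g,p_1,p_2)$, whose eigenvalues are $\pm1,\pm2$. It gives $g_\pm=O(t^{-2})$ and two invariant lines. On these lines the linearized equation has coefficients $b_i+O(t^{-2})$, and a quadrature removes the $O(t^{-2})$. We obtain a matrix $P_\pm=I+O(1/t)$ over $\mathcal A_\pm$ such that $y=g_\pm+P_\pm\eta$ transforms the first system in \eqref{sys} into
\[
\eta_i'=b_i\eta_i+Q_i(t,\eta).
\]
Here $Q=O(|\eta|^2)$ is holomorphic and bounded on the product of $\Omega_\pm$ and a polydisc, and its Taylor coefficients lie in $\mathcal A_\pm$.

\subsection{Sectorial normalizations}

\begin{prop}\label{prop:Psi}
There is a unique $\Psi_\pm\in\mathcal A_\pm[[z]]^2$ whose coefficients are asymptotic to those of $\hat\Psi$ and which satisfies
\begin{equation}\label{conj}
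\partial_t\Psi+\sum_i z_i(b_i+c_i)\partial_{z_i}\Psi=f(t,\Psi).
\end{equation}
It has the following properties.
\begin{enumerate}
\item[(a)] For every $M$, it is congruent modulo $(z_1z_2)^M$ to a bounded holomorphic map on the product of $\Omega_\pm$ and a polydisc, which depends on $M$.
\item[(b)] For some $r_0>0$, it belongs to $\mathcal O(\Omega_\pm\times\{|z_1|<r_0\})[[z_2]]^2$, and likewise with the indices exchanged.
\end{enumerate}
\end{prop}

\begin{proof}
The constant term must be $g_\pm$. By the uniqueness in Lemma \ref{lem:scalar}, the linear term must be $P_\pm z$. Write $\Psi_\pm=g_\pm+P_\pm(z+\psi)$, with $\psi=\sum_{|k|\ge2}\psi_kz^k$. Then \eqref{conj} becomes
\[
\psi_{i,k}'+(n-\beta/t)\psi_{i,k}=p_{i,k},\qquad n=k_2-k_1-\lambda_i,\quad\beta=k_1a_1+k_2a_2-a_i,
\]
where $p_{i,k}$ is the coefficient of $z^k$ in $Q_i(t,z+\psi)-\sum_lc_lz_l\partial_{z_l}(z_i+\psi_i)$. It involves only the $\psi_{k'}$ with $k'\le k$ componentwise and $k'\ne k$. Lemma \ref{lem:scalar} gives existence and uniqueness by induction.

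(a) Take $R\ge16\max|a_i|$. For all but finitely many $k$ with $\min(k_1,k_2)<M$, we have $|n|\ge|k|/2$ and $|\beta|\le R|n|/4$. For these $k$,
\[
\sup|\psi_{i,k}|\le6\sup|p_{i,k}|/|k| .
\]
Let $m(r)=\sum\sup|\psi_k|r^{|k|}$, summed over $\min(k_1,k_2)<M$ and $2\le|k|\le d$. Modulo $v^M$ the $c_l$ are polynomials, and the factor $1/|k|$ absorbs the derivative $z_l\partial_{z_l}$. So for small $r$, the inequality $m(r)\le r$ implies $m(r)\le C_Mr^2$, with $C_M$ independent of $d$. By continuity, $m(r)\le r$ on an interval $[0,r_M]$ independent of $d$.

(b) The coefficient $\Psi^{(0)}$ of $z_2^0$ is holomorphic on some disc $|z_1|<r_0$, by (a). For $m\ge1$, the coefficient $\Psi^{(m)}$ of $z_2^m$ satisfies a linear differential equation along the curves $z_1'=b_1z_1$. By induction, the coefficients of this equation are holomorphic for $|z_1|<r_0$. Along rays of direction $\pm\pi/4$, $|z_1|$ decreases to $0$, so these curves enter the disc where (a) gives convergence. Integrating backwards extends $\Psi^{(m)}$ to $|z_1|<r_0$. The other statement is symmetric.
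\end{proof}

By (a), the images of the two axes under $z+\psi$ are invariant holomorphic graphs $\eta_1=\chi_1(t,\eta_2)$ and $\eta_2=\chi_2(t,\eta_1)$, tangent to the axes. We straighten them with the holomorphic chart
\[
y=\Theta_\pm(t,u):=g_\pm+P_\pm\big(u_1+\chi_1(t,u_2),\,u_2+\chi_2(t,u_1)\big).
\]
In this chart the system reads
\begin{equation}\label{straight}
u_i'=u_i\big(b_i+G_i(t,u)\big),\qquad G_i(t,0)=0 .
\end{equation}
After decreasing $r_0$ and increasing $R$, we may assume that $G_i$ is holomorphic on $\Omega_\pm\times\{|u|<r_0\}$, with $|b_i-\lambda_i|+|G_i|\le1/2$.

Call a formal map \textbf{logarithmic} if it has the form $u\mapsto(u_1e^{\alpha_1(u)},u_2e^{\alpha_2(u)})$ with $\alpha_i(0)=0$. These maps form a group, and they preserve every monomial ideal. The map
\[
\Xi_\pm=\Theta_\pm^{-1}\circ\Psi_\pm
\]
is logarithmic, and its exponents $\alpha_i$ satisfy (a) and (b). The same holds for inverses and composites of such maps, with a smaller $r_0$: modulo $(z_1z_2)^M$ one computes with holomorphic representatives.

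\subsection{Stokes maps}\label{sec:stokes}

The normal form has the formal general solution
\[
Z_i(t,h)=h_ie^{\lambda_it}t^{-a_i}\exp\Big(\sum_{m\ge1}E_{i,m}(t)(h_1h_2)^m\Big).
\]
The $E_{i,m}$ are found by successive quadratures. They are finite linear combinations of functions $t^\beta\log^nt$, and we take them without constant term. We use $|\arg t|<\pi/2$ on $\Omega_\rr$ and $|\arg t-\pi|<\pi/2$ on $\Omega_\lt$.

Over $\Omega_\rr\cup\Omega_\lt$, the transition map
\[
\Pi=\Theta_-^{-1}\circ\Theta_+
\]
is holomorphic and bounded on a fixed polydisc. Since $\Theta_+$ and $\Theta_-$ have the same expansions, the Taylor coefficients of $\Pi-\mathrm{Id}$ are flat. In particular $\Pi\to\mathrm{Id}$ uniformly on a smaller polydisc as $t\to\infty$.

Over $\Omega_\rr$, the map $\Pi$ preserves $\{u_2=0\}$. Indeed, a small solution with $u_2=0$ in the chart $\Theta_+$ decays along $t+\R_{\ge0}$. It therefore stays in the chart $\Theta_-$, where $|u_2|$ grows exponentially unless it vanishes. By (b), the map
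\[
\sigma=\Xi_-^{-1}\circ\Pi\circ\Xi_+
\]
is thus well defined as a series in $z_2$, with coefficients holomorphic in $t\in\Omega_\rr$ and in $z_1$ on a fixed disc. The Taylor coefficients of $\sigma-\mathrm{Id}$ are flat.

\begin{lem}
The map $S_\rr:=Z^{-1}\circ\sigma\circ Z$ does not depend on $t$ and has the form \eqref{shape}.
\end{lem}

\begin{proof}
Since $\sigma$ is a symmetry of the normal form, $\partial_tS_\rr=0$. Write $Z=D\circ\zeta=\zeta\circ D$ with $D=\operatorname{diag}(e^{-t},e^t)$. Modulo $h_2^M$, the maps $\zeta^{\pm1}$ are polynomial, and their coefficients grow at most polynomially in $t$. So $D\circ S_\rr\circ D^{-1}=\zeta^{-1}\circ\sigma\circ\zeta$ differs from the identity by flat coefficients. Conjugation by $D$ multiplies the coefficient of $h^k$ in the $i$-th component by $e^{(\lambda_i+k_1-k_2)t}$. Letting $t\to+\infty$, we see that this coefficient of $S_\rr-\mathrm{Id}$ vanishes unless $k_2-k_1>\lambda_i$.
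\end{proof}

\begin{defn}
The \textbf{Stokes maps} of $Y$ are $S_\rr$ and the map $S_\lt$ defined in the same way over $\Omega_\lt$, with the indices exchanged. They are characterized by $\Psi_+\circ Z=\Psi_-\circ Z\circ S$ over the corresponding component.
\end{defn}

\section{Proofs of the classification theorems}

\subsection{Comparison of two fields}\label{sec:compare}

Objects attached to $\tilde Y$ carry a tilde. Suppose that $\tilde Y=\Phi_*Y$ with $\Phi\in\Dif$. The uniqueness in Theorem \ref{thm:formal} and Proposition \ref{prop:Psi} gives $\tilde\Psi_\pm=\Phi\circ\Psi_\pm$. Hence the Stokes maps agree.

Conversely, suppose from now on that $Y$ and $\tilde Y$ have the same normal form and the same Stokes maps. Put
\[
W_\pm=\tilde\Xi_\pm\circ\Xi_\pm^{-1}=(u_1e^{\varphi_1},u_2e^{\varphi_2}).
\]
This map formally conjugates the two systems \eqref{straight}. The $\varphi_i$ have coefficients in $\mathcal A_\pm$ and satisfy (a) and (b). Equality of the Stokes maps means that
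\begin{equation}\label{match}
W_-\circ\Pi=\tilde\Pi\circ W_+,
\end{equation}
as series in $u_2$ over $\Omega_\rr$, and as series in $u_1$ over $\Omega_\lt$.

\begin{prop}\label{prop:key}
Assume (i), (ii) or (iii). There are $\kappa,C>0$ such that, for all $t\in\Omega_\pm$, the series $\varphi_i(t,\cdot)$ converge and are bounded by $1$ on $\{|u|\le\kappa|t|^{-C}\}$.
\end{prop}

These domains do not fill a neighborhood of the origin, but they are large enough.

\subsection{Proof of Theorem \ref{thm:main}}

By Proposition \ref{prop:key}, the maps $V_\pm=\tilde\Theta_\pm\circ W_\pm\circ\Theta_\pm^{-1}$ are holomorphic and bounded on $\{|y-g_\pm|<\kappa'|x|^C\}$ for some $\kappa'>0$. Fix an integer $L>C$. Let $p(x)$ be the common expansion of $g_\pm$, truncated at order $L$. For small $x$, the maps $V_\pm$ are defined on $\{|y-p(x)|<|x|^L\}$, and by \eqref{match} they agree there over $\Omega_\rr\cup\Omega_\lt$. So the maps $V_\pm(x,p(x)+x^Lw)$ glue to a bounded holomorphic map on $\{0<|x|<r,\ |w|<1\}$. By Riemann's theorem it extends across $x=0$.

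Let $\hat V=\hat{\tilde\Psi}\circ\hat\Psi^{-1}$ be the formal conjugacy from $Y$ to $\tilde Y$. The Taylor coefficients of $V_\pm$ at $y=g_\pm$ are asymptotic to those of $\hat V$ along the center variety. By Cauchy's inequalities, the terms of degree at least $d$ in $y-g_\pm$ contribute $O(|x|^{(L-C)d})$ to $V_\pm(x,p(x)+x^Lw)$. Hence the Taylor series of the extended map is $\hat V(x,p(x)+x^Lw)$.

Write $\hat V(x,p(x)+y)=\sum V_{m,k}x^my^k$. We have shown that $\sum V_{m,k}x^{m+L|k|}w^k$ converges. Thus $|V_{m,k}|\le B^{1+m+(L+1)|k|}$ for some $B$, and $\hat V$ converges. \qed

\subsection{Proof of Corollary \ref{cor:nonfib}}

Sufficiency follows from Theorem \ref{thm:main}. Conversely, let $\Phi_*Y=\tilde Y$. The linear part of $\Phi$ commutes with $\operatorname{diag}(0,-1,1)$, so it is diagonal. The series $X=x\circ\Phi\circ\hat\Psi$ satisfies $\Yn X=X^2$.

The linear part $\mathcal S$ of $\Yn$ commutes with $\Yn$, so $\Yn(\mathcal SX)=2X\,\mathcal SX$. The lowest homogeneous part of $\mathcal SX$ therefore lies in both the kernel and the image of the semisimple operator $\mathcal S$. Hence $\mathcal SX=0$, that is, $X=\sum X_k(x)v^k$.

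The equation $x^2\,dX_0/dx=X_0^2$ gives $X_0=x/(1-\tau x)$. Replacing $\Phi$ by $\Phi\circ\exp(-\tau Y)$, we get $X_0=x$. Suppose that $k\ge1$ is minimal with $X_k\ne0$. Then $x\,dX_k/dx=(2-ak)X_k$, so $ak\in\{2,1,0,-1,\dots\}$, which is excluded. So $\Phi$ is fibered. If $L$ is its linear part, then $\Phi\circ L^{-1}\in\Dif$ conjugates $L_*Y$ to $\tilde Y$. \qed

\section{Radii of convergence: proof of Proposition \ref{prop:key}}

We distinguish two cases, and define an integer $j\ge0$ in each.

\emph{Case A: $S_\rr$ does not preserve $\{h_1=0\}$, or $S_\lt$ does not preserve $\{h_2=0\}$.} Changing $t$ into $-t$ and exchanging the indices swaps the two possibilities, so we assume the first. Define $j$ by
\begin{equation}\label{defj}
S_{\rr,1}(0,h_2)=s_0h_2^j+O(h_2^{j+1}),\qquad s_0\ne0 .
\end{equation}

\emph{Case B: both axes are preserved.} We put $j=1$.

In this section $R$ is fixed, and all constants are independent of the truncation order $M$ introduced below.

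\subsection{Admissible polyradii}

For $M\ge1$ and $r\in\R_{>0}^2$, put
\[
\Big\|\sum_k f_ku^k\Big\|_r=\sum_{jk_1+k_2<M}|f_k|\,r^k\in[0,\infty].
\]
For a logarithmic map $A$ with exponents $\alpha_i$, put $|A|_r=\max_i\|\alpha_i\|_r$. The omitted monomials span an ideal, and the $\alpha_i$ have no constant term. Hence
\begin{equation}\label{comp}
|A\circ B|_r\le|B|_r+|A|_{r\exp|B|_r},\qquad |A|_{\theta r}\le\theta|A|_r\quad(0<\theta\le1).
\end{equation}

We say that $r$ is \textbf{admissible} for $W_\pm$ at $t$ if $|W_\pm(t,\cdot)|_r\le1$. A polyradius smaller than an admissible one is admissible. By H\"older's inequality, the admissible polyradii form a convex set in the coordinates $(\log r_1,\log r_2)$. Let $\varrho_\pm(t)$ be the supremum of the $\varrho$ such that $(\varrho,\varrho)$ is admissible. Property (a) gives
\begin{equation}\label{apriori}
\inf_{t\in\Omega_\pm}\varrho_\pm(t)>0\qquad\text{for each }M .
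\end{equation}

The next lemma says that admissible polyradii follow the linearized flow, up to a small error.

\begin{lem}\label{lem:transport}
There are $K,r_*>0$ with the following property. Let $\gamma:[0,L]\to\Omega_\pm$ be a path parametrized by arc length, and let $r$ be admissible at $\gamma(0)$. Put
\[
r_i(s)=r_i\,\Big|\exp\int_{\gamma|_{[0,s]}}b_i\,dt\Big|,\qquad J=\int_0^L|r(s)|\,ds .
\]
If $J\le r_*$ and $\sup_s|r(s)|\le r_*$, then $e^{-KJ}r(L)$ is admissible at $\gamma(L)$.
\end{lem}

\begin{proof}
Let $D(s)$ be the diagonal solution matrix of $u_i'=b_iu_i$ along $\gamma$, with $D(0)=I$. In the coordinates $w=D(s)^{-1}u$, the system \eqref{straight} becomes
\[
dw_i/ds=\dot\gamma\,w_i\,G_i(\gamma,D(s)w).
\]
By Cauchy's inequalities, $\|G_i(t,\cdot)\|_{r'}\le K_0|r'|$ for $|r'|\le r_0/2$, and likewise for $\tilde G_i$. The flows of the two systems between $0$ and $L$, in either direction, are logarithmic. Their exponents solve $\alpha_i=\int\dot\gamma\,G_i(\gamma,D(s)we^\alpha)\,ds$. If $r_*$ is small, all Picard iterates satisfy $\|\alpha_i\|_{e^2r}\le\vartheta$, where $\vartheta:=e^3K_0J\le1$. So the flows satisfy this bound too.

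Let $B$ be the backward flow for $Y$, and $A$ the forward flow for $\tilde Y$. Then
\[
D(L)^{-1}\circ W_\pm(\gamma(L))\circ D(L)=A\circ W_\pm(\gamma(0))\circ B .
\]
By \eqref{comp}, the right side has norm at most $1+2\vartheta\le e^{2\vartheta}$ at the polyradius $e^{-\vartheta}r$. It therefore has norm at most $1$ at $e^{-3\vartheta}r$.
\end{proof}

\subsection{Propagation along rays}

\begin{lem}\label{lem:prop}
There are $\kappa_0,C>0$ such that, if $\kappa\le\kappa_0$ and $\varrho_\pm(t_\pm)\ge\kappa$, then $\varrho_\pm(t)\ge\kappa|t|^{-C}$ for all $t\in\Omega_\pm$.
\end{lem}

\begin{proof}
The point is that $\log\varrho_\pm$ is almost concave on rays. Take $\kappa_0=e^{-2}r_*$ and $C\ge2$. On a ray of $\Omega_\pm$ issued from $t_\pm$, consider the points $t_m=t_\pm+me^{i\theta}$, $m\in\N$. Then $|t_m|$ is comparable to $m+1$, uniformly in $\theta$. Put
\[
\varkappa=\inf_m\,(m+1)^C\varrho_\pm(t_m),
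\]
and suppose that $\varkappa<\kappa$. By \eqref{apriori}, $\varkappa>0$ and the infimum is attained. It is attained at some $m\ge1$, since $\varrho_\pm(t_0)\ge\kappa$.

The radius $\varkappa m^{-C}$ is admissible at $t_{m-1}$, and $\varkappa(m+2)^{-C}$ is admissible at $t_{m+1}$. Transport both to $t_m$ by Lemma \ref{lem:transport}, and take the geometric mean. For both paths, $J\le e^2\varkappa m^{-C}\le4r_*(m+1)^{-2}$. In the product of the two linear factors the exponentials cancel, and what remains has logarithm
\[
\Re\Big(a_i\log\frac{t_{m-1}t_{m+1}}{t_m^2}\Big)=O\big((m+1)^{-2}\big).
\]
So, with $K_1$ independent of $C$, $m$ and $\theta$,
\begin{align*}
\log\varrho_\pm(t_m)&\ge\log\varkappa-\frac C2\log\big(m(m+2)\big)-\frac{K_1}{(m+1)^2}\\
&\ge\log\varkappa-C\log(m+1)+\frac{C/2-K_1}{(m+1)^2}.
\end{align*}
For $C>2K_1$ this contradicts the choice of $m$. Thus $\varrho_\pm(t_m)\ge\kappa(m+1)^{-C}$ for all $m$. Lemma \ref{lem:transport} covers the points between the $t_m$, at the cost of a constant factor, which we absorb by increasing $C$.
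\end{proof}

Put
\[
\rho=\rho_M=\min\big(\kappa_0,\varrho_+(t_+),\varrho_-(t_-)\big).
\]
This sequence is non-increasing in $M$. If it is bounded below by some $\kappa>0$, then Proposition \ref{prop:key} follows from Lemma \ref{lem:prop} by letting $M\to\infty$.

\emph{We assume from now on that $\rho\to0$, and derive a contradiction.} The two signs play symmetric roles below. So we pass to a subsequence along which $\rho=\varrho_+(t_+)$. Put $\ell=\log(1/\rho)$. All limits are taken along this subsequence.

Fix $\tau\in[0,1)$. Let $T=t_+$ if $\tau=0$, and $T=\tau\ell$ otherwise. Let $\mathcal P_\pm(\tau)$ be the set of $\alpha\in\R_{>0}^2$ such that $(\rho^{\alpha_1},\rho^{\alpha_2})$ is admissible for $W_\pm$ at $T$, for all large $M$. (For $\tau=0$ we consider only the sign $+$.) This set is convex, and stable under increasing the $\alpha_i$.

\begin{lem}\label{lem:hyp}
\begin{enumerate}
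\item[(1)] $\mathcal P_\pm(\tau)$ contains every $\alpha\in\R_{>0}^2$ with $\alpha_1+\alpha_2>2$.
\item[(2)] $\mathcal P_+(\tau)$ contains no $\alpha$ with $\alpha_1+\alpha_2<2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Choose $\theta\in(-1,1)$ with $\alpha_1>1-\theta$ and $\alpha_2>1+\theta$. On a ray from $T$ of direction $\pm\pi/4$ or $\pm3\pi/4$, take $t\in\Omega_\pm$ with $\Re(t-T)=\theta\ell$. By Lemma \ref{lem:prop}, the radius $\rho|t|^{-C}=\rho^{1+o(1)}$ is admissible at $t$. Transport it to $T$. The path has length $O(\ell)$ and $|r(s)|\le\rho^{1-|\theta|+o(1)}$ along it, so Lemma \ref{lem:transport} applies with $J\to0$. It yields $(\rho^{1-\theta+o(1)},\rho^{1+\theta+o(1)})$.

(2) Suppose that $\mathcal P_+(\tau)$ contains such an $\alpha$. By (1) and convexity, it contains $(1+\tau-\eps,1-\tau-\eps)$ for some small $\eps>0$. If $\tau>0$, transport this polyradius along the segment from $T$ to $t_+$; again $J\to0$. In all cases we get $\varrho_+(t_+)\ge\rho^{1-\eps+o(1)}$, which contradicts $\varrho_+(t_+)=\rho$.
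\end{proof}

It remains to find an admissible polyradius that violates (2).

\subsection{Case B: convergent hypersurfaces}

We have $\Pi=\Xi_-\circ Z\circ S\circ Z^{-1}\circ\Xi_+^{-1}$. So $\Pi$ preserves both axes, over $\Omega_\rr$ and over $\Omega_\lt$. It follows that $g_+=g_-$, and that $P_-^{-1}P_+$ is diagonal. This matrix is constant, because it preserves the system $\eta_i'=b_i\eta_i$, and it tends to $I$. So $P_+=P_-$. The graphs $\chi_i$ then agree as well.

Thus $\Theta_+$ and $\Theta_-$ glue to a chart that is holomorphic at $x=0$. In particular $\mathscr H_1$ and $\mathscr H_2$ converge, so (i) or (iii) holds. The same gluing applies to $\tilde Y$. By \eqref{match}, the coefficients of $W_+$ and $W_-$ glue to functions holomorphic on $\{|t|\ge R\}\cup\{\infty\}$. Lemma \ref{lem:transport} now holds for all paths in $\Omega_+\cup\Omega_-$. Let $\delta>0$ be small in terms of $a_1,a_2$.

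\emph{Suppose $\Re a>0$.} By Lemma \ref{lem:prop}, the radius $\rho R^{-C}$ is admissible on the circle $|t|=R$. The functions $t\mapsto\|\varphi_i(t,\cdot)\|_r$ are subharmonic, including at infinity. By the maximum principle, this radius is admissible at $t=i\rho^{-\delta}$. Transport it down the imaginary axis to $t_+$. Here $J=O(\rho^{1-\delta-\delta\max|a_i|})\to0$. We obtain a polyradius with components $\rho^{1-\delta\Re a_i+o(1)}$. The exponents have sum $2-\delta\Re a+o(1)$, which contradicts Lemma \ref{lem:hyp}(2).

\emph{Suppose $\Im a\ne0$.} Let $\varsigma$ be the sign of $\Im a$. Starting at $t_+$, transport $(\rho,\rho)$ around the circle $|t|=R$ with winding number $\varsigma\lfloor\delta\ell\rfloor$. Here $J=O(\ell\rho^{1-2\pi\delta\max|a_i|})\to0$. We obtain the components $\rho^{1-2\pi\delta\varsigma\Im a_i+o(1)}$. The exponents have sum $2-2\pi\delta|\Im a|+o(1)$, again a contradiction.

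\emph{Suppose (iii).} The holonomies of the two systems along the clockwise circle $|t|=R$ are holomorphic germs with linear part $\operatorname{diag}(e^{2\pi ia_1},e^{2\pi ia_2})$. They are conjugate by $W_+(t_+)$. Their formal linearizations $\mathcal L,\tilde{\mathcal L}$ tangent to the identity are unique and convergent. So $W_+(t_+)=\tilde{\mathcal L}^{-1}\circ\mathcal L$ converges, which contradicts $\varrho_+(t_+)\to0$.

Since $a\neq0$, condition (i) implies $\Re a>0$ or $\Im a\ne0$. This settles Case B.

\subsection{Case A: two distinct sectorial hypersurfaces}

Here the hypersurfaces $\{u_1=0\}$ of the two charts differ. Lemma \ref{lem:hyp}(1) gives bounds near each of them, and the two-constants theorem turns these two bounds into a better one. Put
\[
\mu=\frac1{3(j+2)},\qquad\tau=\frac{2\mu}{j+1},\qquad q(p)=\frac{2-p}{j+1},
\]
and note that $q(3\mu)>3\mu$. We work in the fiber over $T=\tau\ell$.

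\emph{Step 1: blowing up.} The maps $\Xi_\pm$ are logarithmic, and so is $Z$ up to a diagonal linear factor. From \eqref{defj} we get, as $t\to+\infty$,
\[
\Pi_1(t,0,u_2)=\delta(t)u_2^j+O(u_2^{j+1}),\qquad\delta(t)=(1+o(1))\,s_0\,e^{-(j+1)t}t^{ja_2-a_1}.
\]
The same holds for $\tilde\Pi$. In particular $|\delta(T)|=\rho^{2\mu+o(1)}$.

Substitute $u_1=\xi u_2^j$. The maps $\Pi,\tilde\Pi,W_\pm$ lift to maps
\[
(\xi,u_2)\mapsto\big(X(\xi,u_2),\,u_2E(\xi,u_2)\big),
\]
which we mark with $\flat$. We call $X$ and $E$ the components of the lift. For $W_\pm$ they are
\[
X_\pm=\xi e^{\varphi_1-j\varphi_2},\qquad E_\pm=e^{\varphi_2}.
\]
The monomial $u^k$ becomes $\xi^{k_1}u_2^{jk_1+k_2}$, so our truncation becomes reduction modulo $u_2^M$.

The lifts $\Pi^\flat$, $\tilde\Pi^\flat$ and their inverses are holomorphic on a fixed polydisc. Their components tend uniformly to $\xi$ and $1$. Hence there is a point $\xi_*$ with
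\[
\Pi^\flat(\xi_*,0)=(0,0),\qquad|\xi_*|=\rho^{2\mu+o(1)} .
\]
The inverse of $\Pi^\flat$ has the same property, which is why the two signs are interchangeable.

\emph{Step 2: bounds on three discs.} For a closed disc $\Delta$ and $s>0$, define the submultiplicative seminorm
\[
\Big\|\sum_mf_m(\xi)u_2^m\Big\|_{\Delta,s}=\sum_{m<M}s^m\sup_\Delta|f_m| .
\]
Fix a small $\eps>0$. Put $q_1=q(\mu)+\eps$ and $q_3=q(3\mu)+\eps$, and let
\[
\Delta_1=\{|\xi|\le\rho^\mu\},\qquad\Delta_3=\{|\xi|\le\rho^{3\mu}\},\qquad\Delta_*=\{|\xi-\xi_*|\le\rho^{3\mu}\}.
\]
We claim that for $f=X_+$ and $f=E_+$, and for all large $M$,
\begin{equation}\label{three}
\|f\|_{\Delta_1,\rho^{q_1}}\le C_1,\qquad\|f\|_{\Delta_3,\rho^{q_3}}\le C_1,\qquad\|f\|_{\Delta_*,\rho^{q_3}}\le C_1 .
\end{equation}

For $(p,q)=(\mu,q_1)$ or $(3\mu,q_3)$ we have $p+(j+1)q>2$. By Lemma \ref{lem:hyp}(1), every constant multiple of $(\rho^{p+jq},\rho^q)$ is eventually admissible for both $W_+$ and $W_-$. This gives the first two bounds.

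For the third, we use \eqref{match} in the form
\[
W_+^\flat=(\tilde\Pi^\flat)^{-1}\circ W_-^\flat\circ\Pi^\flat,
\]
and measure everything with $\|\cdot\|_{\Delta_*,\rho^{q_3}}$. The first component of $\Pi^\flat$ vanishes at $(\xi_*,0)$, so its norm is $O(\rho^{3\mu}+\rho^{q_3})=O(\rho^{3\mu})$. The second has norm at most $2$. By admissibility for $W_-$, the components of $W_-^\flat\circ\Pi^\flat$ have norms $O(\rho^{3\mu})$ and $O(1)$. Substituting them into $(\tilde\Pi^\flat)^{-1}$, whose components are bounded on a fixed polydisc, proves \eqref{three}.

\emph{Step 3: the two-constants theorem.} Let $\varpi(\xi)=\xi(\xi-\xi_*)$. For large $M$,
\[
\{|\varpi|\le\rho^{5\mu+\eps}\}\subset\Delta_3\cup\Delta_*,\qquad\{|\varpi|\le\rho^{2\mu+\eps}\}\subset\Delta_1,
\]
and $|\varpi|\le\rho^{4\mu-\eps}$ on $\{|\xi|\le\rho^{2\mu}\}$. Between the two lemniscates, the function
\[
\theta(\xi)=\frac1{3\mu}\Big(\frac{\log|\varpi(\xi)|}{\log\rho}-2\mu-\eps\Big)
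\]
is harmonic. It equals $0$ on the outer one and $1$ on the inner one. For $m<M$, the maximum principle and \eqref{three} give, in this region,
\[
\log|f_m|\le\log C_1+m\ell\big((1-\theta)q_1+\theta q_3\big).
\]
Inside the inner lemniscate the bound holds with $\theta=1$. Since $q_3<q_1$, we conclude that
\begin{equation}\label{gain}
|f_m(\xi)|\le C_1\rho^{-mq_2}\quad\text{for }|\xi|\le\rho^{2\mu},\qquad q_2:=q_1+\frac{2\mu-2\eps}{3\mu}(q_3-q_1).
\end{equation}
As $\eps\to0$, the number $q_2$ tends to $q(7\mu/3)$.

\emph{Step 4: conclusion.} Put $\alpha=(2\mu+jq_2+\eps,\ q_2+\eps)$ and $r=(\rho^{\alpha_1},\rho^{\alpha_2})$. Let $\sum e_ku^k$ be either $e^{\varphi_2}$ or $e^{\varphi_1-j\varphi_2}$, for $W_+$ at $T$. By \eqref{gain} and Cauchy's inequalities,
\[
|e_k|\,r^k\le C_1\rho^{\eps|k|-2\mu}\qquad\text{for }jk_1+k_2<M .
\]
So the terms with $|k|\ge3\mu/\eps$ have total norm $o(1)$. The other non-constant terms are finite in number. Their coefficients are bounded on $\Omega_+$ and do not depend on $M$, so they also contribute $o(1)$.

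Hence $\|e^{\varphi_2}-1\|_r$ and $\|e^{\varphi_1-j\varphi_2}-1\|_r$ tend to $0$. Taking logarithms, we get $\alpha\in\mathcal P_+(\tau)$. But as $\eps\to0$,
\[
\alpha_1+\alpha_2\longrightarrow2\mu+(j+1)\,q(7\mu/3)=2-\mu/3 .
\]
For small $\eps$ this contradicts Lemma \ref{lem:hyp}(2). Proposition \ref{prop:key} is proved. \qed

\section{Optimality and description of some moduli spaces}

\subsection{Proof of Theorem \ref{thm:sharp}}

Let $v=y_1y_2$. For $f=\sum_{k\ge1}f_k(x)v^k\in\C\{x,v\}$, consider
\[
Y^f=x^2\frac{\partial}{\partial x}+(-1+a_1x-y_1f)y_1\frac{\partial}{\partial y_1}+(1+a_2x+y_1f)y_2\frac{\partial}{\partial y_2}.
\]
This field is div-integrable. It satisfies $Y^fv=axv$ and $Y^f(1/y_1)=(1-a_1x)/y_1+f$. Let $\psi=\sum\psi_k(x)v^k$. The change of coordinates
\[
z_1=y_1/(1+y_1\psi),\qquad z_2=y_2(1+y_1\psi)
\]
takes $Y^f$ to the normal form with $c_1=c_2=0$, provided that
\begin{equation}\label{euler}
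\psi_k-x^2\frac{d\psi_k}{dx}-\beta_kx\psi_k=f_k,\qquad\beta_k=ak+a_1 .
\end{equation}

Let $a<0$ be irrational. Consider the $a_1\in\R$ such that, for infinitely many $k$, there is an integer $J_k\ge1$ with
\[
|\beta_k+J_k|<1/(J_k+1)! .
\]
They form a dense $G_\delta$ set, because the tails of the sequence $(ak)$ are dense modulo $1$. Fix such an $a_1$, and write $(\beta)_m=\beta(\beta+1)\cdots(\beta+m-1)$. For these $k$ put
\[
\psi_k=\sum_{m=0}^{J_k}(\beta_k)_mx^m,\qquad f_k=1-(\beta_k)_{J_k+1}x^{J_k+1}.
\]
For the other $k$ put $\psi_k=f_k=0$. Then \eqref{euler} holds. Moreover
\[
2^{-J_k}J_k!\le|(\beta_k)_{J_k}|\le(J_k+1)!,\qquad|(\beta_k)_{J_k+1}|\le1,\qquad J_k\sim|a|k .
\]
So $f$ converges and $\psi$ diverges. The coefficient of each $z^k$ in $\hat\Psi$ is a polynomial in $x$. Hence $\Psi_+=\Psi_-$, and the Stokes maps are trivial, as are those of $\Yn$. Since $\hat\Psi$ is unique and divergent, $Y^f$ and $\Yn$ are not conjugate under $\Dif$. The last assertion follows from this example and Theorem \ref{thm:main}. \qed

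\subsection{Why the Stokes maps must be formal}\label{sec:div}

The summability statement of Theorem \ref{thm:Bi} does not extend to the range of Theorem \ref{thm:main}. If the resonant saddle $Y|_{\{x=0\}}$ has a nontrivial Martinet--Ramis modulus, then $\hat\Psi(0,\cdot)$ already diverges.

For a div-integrable example, take any non-degenerate $a$ with $\Re a<0$, and all $f_k=1$ in \eqref{euler}. The two sectorial solutions are
\[
\psi_k^\pm=\frac1x\int_0^\infty e^{-\xi/x}(1-\xi)^{-\beta_k}\,d\xi,
\]
along rays on either side of $\R_{>0}$. For $x>0$ they differ by $\pm2\pi i\,e^{-1/x}x^{-\beta_k}/\Gamma(\beta_k)$. Now
\[
\frac1{\Gamma(\beta_k)}=\frac{\sin\pi\beta_k}{\pi}\,\Gamma(1-\beta_k),\qquad\log|\Gamma(1-\beta_k)|\sim|\Re a|\,k\log k,
\]
and $\sin\pi\beta_k\not\to0$ because $a\notin\Z$. So $\psi^+-\psi^-$ diverges in $v$. Therefore $S_\lt$ is divergent, and $\Psi_+$ and $\Psi_-$ do not both converge.

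\subsection{Proof of Theorem \ref{thm:univ}}

\emph{Existence.} By the definition of $\mathscr C_A$, we may assume that the system is
\[
y'=(\Lambda-A/t)y+O(|y|^2),
\]
holomorphic for $|t|>R/2$ and at infinity. The linear part of its holonomy along the clockwise circle $|t|=R$ has the same eigenvalues as $e^{2\pi iA}$. So this holonomy is holomorphically linearizable. Transporting the linearization along the leaves gives a map
\[
y=z+\chi(t,z),\qquad\chi=O(|z|^2),
\]
holomorphic near $\{|t|=R\}\times\{0\}$, which conjugates $z'=(\Lambda-A/t)z$ to our system.

Let $\mathcal W$ be the Wiener algebra of the circle. Let $\pi_+$ be the projection onto the powers $t^n$ with $n\ge1$, and $\pi_-=1-\pi_+$. By the implicit function theorem in $\mathcal W^2$, the equation
\[
\alpha_0=w-\pi_+\chi(t,\alpha_0)
\]
has a solution $\alpha_0=w+O(|w|^2)$, holomorphic in $w$ near $0$. Put
\[
\alpha_\infty=\alpha_0+\chi(t,\alpha_0)=w+\pi_-\chi(t,\alpha_0).
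\]
Then $\alpha_0$ is holomorphic for $|t|<R$, with $\alpha_0(0,w)=w$. The map $\alpha_\infty$ is holomorphic for $|t|>R$ and at infinity. By Morera's theorem both extend across the circle.

Pull back the linear system by $z=\alpha_0(t,w)$, and our system by $y=\alpha_\infty(t,w)$. The two pull-backs glue to a system $w'=f(t,w)$. Here $f$ is holomorphic in $t$ on the Riemann sphere, except for a simple pole at $t=0$ with residue $-Aw$. By Liouville's theorem, $f=X(w)-Aw/t$. So $\alpha_\infty$ conjugates $Y_X$ to $Y$.

\emph{Uniqueness.} Let $\Phi\in\Dif$ conjugate $Y_X$ to $Y_{\tilde X}$. It preserves the center variety $\{y=0\}$. Its linear part in $y$ is an automorphism of the linearized system, equal to $I$ at $x=0$. By formal diagonalization of that system, it equals $I$.

Suppose that $\Phi-\mathrm{Id}$ and $\tilde X-X$ have order at least $d\ge2$ in $y$. Denote their parts of degree $d$ by $\Phi_d=\sum_m\phi_m(y)x^m$ and $\Delta_d$. With $\mathrm{ad}_B\phi=D\phi\cdot By-B\phi$, the conjugacy equation gives
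\[
\mathrm{ad}_\Lambda\phi_0=\Delta_d,\qquad(m+\mathrm{ad}_A)\phi_m=-\mathrm{ad}_\Lambda\phi_{m+1}\quad(m\ge0).
\]
By non-resonance, $\mathrm{ad}_A$ has no integer eigenvalue in degree $d$. Hence $\|\phi_m\|\le C_d\|\phi_{m+1}\|/(m+1)$. Since $\Phi_d$ converges, all $\phi_m$ vanish, and so $\Delta_d=0$. By induction, $X=\tilde X$. Finally, every $Y_X$ belongs to $\mathscr C_A$. \qed

\subsection{Degenerate residues}

Let $a\in\Q_{\le0}$. After Poincar\'e--Dulac reduction, a term $x^mv^kz_i\,\partial/\partial z_i$ with $m\ge1$ can be removed unless $m-1+ak=0$. So there is still a formal normal form, now with $c_i\in v\C[x][[v]]$, but $\hat\Psi$ need not be unique. Section 2 attaches Stokes maps to each choice of $\hat\Psi$. Under assumption (ii) we are in Case A, where the residue plays no role.

Hence, \emph{for any residue, if $Y$ has a divergent formal invariant hypersurface, then $Y$ and $\tilde Y$ are conjugate under $\Dif$ if and only if they admit formal conjugacies to a common normal form with the same Stokes maps.}

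\begin{thebibliography}{MR83}

\bibitem[Bk]{Bk} G. D. Birkhoff, \emph{Equivalent singular points of ordinary linear differential equations}, Math. Ann. 74 (1913), 134--139.

\bibitem[Bi1]{Bi1} A. Bittmann, \emph{Doubly-resonant saddle-nodes in $\C^3$ and the fixed singularity at infinity in the Painlev\'e equations: formal classification}, hal-01145314.

\bibitem[Bi2]{Bi2} A. Bittmann, \emph{Doubly-resonant saddle-nodes in $(\C^3,0)$ and the fixed singularity at infinity in the Painlev\'e equations (part II): sectorial normalization}, arXiv:1605.05052.

\bibitem[Bi3]{Bi3} A. Bittmann, \emph{Doubly-resonant saddle-nodes in $(\C^3,0)$ and the fixed singularity at infinity in the Painlev\'e equations (part III): local analytic classification}, arXiv:1605.09683. Parts II and III appeared together in Ann. Inst. Fourier 68 (2018), 1715--1830.

\bibitem[BiT]{BiT} A. Bittmann, Ph.D. thesis, Universit\'e de Strasbourg, 2016, tel-01367968.

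\bibitem[Bra]{Bra} B. L. J. Braaksma, \emph{Multisummability of formal power series solutions of nonlinear meromorphic differential equations}, Ann. Inst. Fourier 42 (1992), 517--540.

\bibitem[Br]{Br} A. D. Brjuno, \emph{Analytic form of differential equations}, Trans. Moscow Math. Soc. 25 (1971), 131--288, and 26 (1972), 199--239.

\bibitem[CS]{CS} M. Chatal and L. Stolovitch, \emph{Sectorial normalization of one resonant biholomorphisms near a fixed point}, arXiv:2609.24695.

\bibitem[DK]{DK} P. De Maesschalck and K. U. Kristiansen, \emph{On $k$-summable normal forms of vector fields with one zero eigenvalue}, arXiv:2410.20854.

\bibitem[Ec]{Ec} J. \'Ecalle, \emph{Les fonctions r\'esurgentes, III: L'\'equation du pont et la classification analytique des objets locaux}, Publ. Math. Orsay, 1985.

\bibitem[Kl]{Kl} M. Klime\v s, \emph{Stokes phenomenon and confluence in non-autonomous Hamiltonian systems}, arXiv:1709.09078.

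\bibitem[Lo]{Lo} F. Loray, \emph{Versal deformation of the analytic saddle-node}, Ast\'erisque 297 (2004), 167--187.

\bibitem[MR82]{MR82} J. Martinet and J.-P. Ramis, \emph{Probl\`emes de modules pour des \'equations diff\'erentielles non lin\'eaires du premier ordre}, Publ. Math. IH\'ES 55 (1982), 63--164.

\bibitem[MR83]{MR83} J. Martinet and J.-P. Ramis, \emph{Classification analytique des \'equations diff\'erentielles non lin\'eaires r\'esonnantes du premier ordre}, Ann. Sci. \'Ecole Norm. Sup. 16 (1983), 571--621.

\bibitem[MM]{MM} J.-F. Mattei and R. Moussu, \emph{Holonomie et int\'egrales premi\`eres}, Ann. Sci. \'Ecole Norm. Sup. 13 (1980), 469--523.

\bibitem[RS]{RS} J.-P. Ramis and Y. Sibuya, \emph{Hukuhara domains and fundamental existence and uniqueness theorems for asymptotic solutions of Gevrey type}, Asymptotic Anal. 2 (1989), 39--94.

\bibitem[Ru]{Ru} H. R\"ussmann, \emph{Stability of elliptic fixed points of analytic area-preserving mappings under the Bruno condition}, Ergodic Theory Dynam. Systems 22 (2002), 1551--1573.

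\bibitem[ST]{ST} R. Sch\"afke and L. Teyssier, \emph{Analytic normal forms for convergent saddle-node vector fields}, Ann. Inst. Fourier 65 (2015), 933--974.

\bibitem[St]{St} L. Stolovitch, \emph{Classification analytique de champs de vecteurs $1$-r\'esonnants de $(\C^n,0)$}, Asymptotic Anal. 12 (1996), 91--143.

\end{thebibliography}

\end{document}
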